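\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}{Definition}
\newtheorem{question}{Question}
\newcommand{\E}{\mathbb E}
\newcommand{\ind}{\operatorname{ind}}

\title{Inducibility of rainbow cliques}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $R_k$ be a complete graph on $k$ vertices whose edges have pairwise distinct colors. The iterated blow-up of $R_k$ contains $R_k$ with density $k!/(k^k-k)$. For $k=3$, which is a problem of Erd\H{o}s and S\'os, a different construction does better. Cairncross, Mizgerd and Mubayi proved that the iterated blow-up is optimal for $k\ge 11$ and left open how small $k$ can be. We prove that it is optimal for every $k\ge4$, so the inducibility of every rainbow clique is now known. We also describe the extremal colorings of all large complete graphs. The main tool is double counting with color degrees.
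\end{abstract}

\section{Introduction}

How often can a fixed pattern occur in a large graph? For induced subgraphs this is the inducibility problem of Pippenger and Golumbic~\cite{PG}. They observed that substituting a $k$-vertex graph into itself repeatedly gives the lower bound $k!/(k^k-k)$, and one would like to know when this bound is tight. We study the question for edge-colored cliques in which no color is repeated.

\begin{definition}
For $k\ge3$, the \emph{rainbow clique} $R_k$ is the complete graph on $[k]$ in which the edge $ij$ has color $ij$. Let $G$ be a complete graph whose edges are colored with these $\binom k2$ colors. A \emph{copy} of $R_k$ is a set $X=\{X_1,\dots,X_k\}\subseteq V(G)$ in which every edge $X_iX_j$ has color $ij$. We call $i$ the \emph{role} of $X_i$. Write $g_k(n)$ for the maximum number of copies in such a $G$ on $n$ vertices, and
\[
\ind(R_k):=\lim_{n\to\infty} g_k(n)\Big/\binom nk .
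\]
\end{definition}

The roles in a copy are determined by its colors. The limit exists because the ratio is non-increasing in $n$. Allowing further colors in $G$ would not change $g_k(n)$.

\begin{definition}
We call $G$ a \emph{blow-up} of $R_k$ if $V(G)=V_1\cup\dots\cup V_k$ is a partition and, for $i\neq j$, all edges between $V_i$ and $V_j$ have color $ij$. It is \emph{balanced} if the part sizes differ by at most one. The \emph{iterated blow-up} on $k^t$ vertices is the balanced blow-up in which every part is the iterated blow-up on $k^{t-1}$ vertices.
\end{definition}

The iterated blow-up on $n=k^t$ vertices has $(n^k-n)/(k^k-k)$ copies of $R_k$. For $k=3$ its density is $1/4$, and this is not optimal. Erd\H{o}s and S\'os (see~\cite{EH}) conjectured that one should iterate a properly $3$-edge-colored $K_4$ instead. Balogh, Hu, Lidick\'y, Pfender, Volec and Young confirmed this for large $n$ using flag algebras.

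\begin{theorem}[\cite{BHLPVY}]\label{thm:ES}
$\ind(R_3)=2/5$. In particular, a $3$-edge-colored $K_n$ has at most $(1+o(1))n^3/15$ rainbow triangles.
\end{theorem}

In their solution of a problem of Erd\H{o}s and Hajnal on Ramsey numbers, Mubayi and Razborov~\cite{MR} proved that rainbow \emph{tournaments} on $k\ge4$ vertices have inducibility $k!/(k^k-k)$. The undirected problem is harder, since an edge of color $ij$ no longer tells us which end has role $i$. Answering a question of Huang, Cairncross, Mizgerd and Mubayi~\cite{CMM} proved that $\ind(R_k)=k!/(k^k-k)$ for $k\ge11$. They left open the problem of finding the least $k$ for which the formula holds. Our first result solves this problem.

\begin{theorem}\label{thm:main}
For every $k\ge4$ we have $\ind(R_k)=\dfrac{k!}{k^k-k}$.
\end{theorem}

We obtain it together with a description of the extremal colorings.

\begin{theorem}\label{thm:exact}
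Let $k\ge4$ and let $n$ be sufficiently large. Every $n$-vertex coloring with $g_k(n)$ copies of $R_k$ is a balanced blow-up of $R_k$. Hence $g_k(n)=\prod_i n_i+\sum_i g_k(n_i)$, where $n_1+\dots+n_k=n$ and the $n_i$ are as equal as possible.
\end{theorem}

\begin{corollary}\label{cor:all}
For all $k\ge4$ and $n\ge1$, an $n$-vertex coloring has at most $(n^k-n)/(k^k-k)$ copies of $R_k$. Equality holds if and only if it is an iterated blow-up of $R_k$.
\end{corollary}

Forgetting directions shows that Corollary~\ref{cor:all} implies the same bound for rainbow tournaments.

Our use of degrees resembles the work of Balogh, Lidick\'y, Mubayi, Pfender and Volec~\cite{BLMPV} on semi-inducibility. They bound the number of copies of a colored graph by a sum of products of degrees, which can then be optimized one vertex at a time. For $k\ge5$ we show that color degrees alone determine the extremal structure. For $k=4$ they do not. There we use a device similar to one in~\cite{BLMPV}, found in their proof of an inequality of Nikiforov: count with reciprocals of degrees as weights, and then apply the Cauchy--Schwarz inequality. Related weights were used for induced cycles by Kr\'al', Norin and Volec~\cite{KNV}. The plan of sorting vertices by their main role and then comparing the copies lost and gained follows~\cite{MR,CMM}.

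The additional ingredient for $k=4$ is Lemma~\ref{lem:pairs}, which discounts a pair of vertices according to how often one can replace the other. This case also uses Theorem~\ref{thm:ES}. Everything else is elementary and can be checked by hand.

Theorem~\ref{thm:exact} leaves small values of $n$ undecided.

\begin{question}
Does the recursion in Theorem~\ref{thm:exact} hold for all $n\ge k\ge4$?
\end{question}

Identifying the colors of disjoint edges turns $R_4$ into a properly $3$-edge-colored $K_4$. A positive answer to the next question would therefore strengthen the case $k=4$ of Theorem~\ref{thm:main}.

\begin{question}
Is the inducibility of the properly $3$-edge-colored $K_4$ equal to $2/21$?
\end{question}

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|c|c|c|}
\hline
$k$ & $\ind(R_k)$ & Iterated pattern & Reference\\ \hline\hline
$3$ & $2/5$ & properly colored $K_4$ & \cite{BHLPVY}\\ \hline
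$4$ & $2/21$ & $R_4$ & Section~\ref{sec:four}\\ \hline
$5,\dots,10$ & $k!/(k^k-k)$ & $R_k$ & Section~\ref{sec:five}\\ \hline
$\ge11$ & $k!/(k^k-k)$ & $R_k$ & \cite{CMM}, Section~\ref{sec:five}\\ \hline
\end{tabular}
\caption{The inducibility of rainbow cliques.}\label{tab:summary}
\end{table}

Table~\ref{tab:summary} lists all the values. Section~\ref{sec:extremal} collects basic properties of extremal colorings. We show that these colorings are blow-ups in Section~\ref{sec:five} for $k\ge5$ and in Section~\ref{sec:four} for $k=4$. Section~\ref{sec:rec} deduces the results stated above.

\section{Extremal colorings}\label{sec:extremal}

Fix $k\ge4$, let $n$ be large, and let $G$ be an $n$-vertex coloring with $g_k(n)$ copies. Write $\chi(uv)$ for the color of $uv$ and put $\theta=k/n$. The \emph{weight} of a family of $t$-sets or $t$-tuples of vertices is $\theta^t$ times its size. The weight of a vertex set $S$ is denoted by $\nu(S)$, so $\nu(V(G))=k$.

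Let $N$ be the weight of all copies. Let $N(v)$ and $N(uv)$ be the weights of the sets that complete $\{v\}$ and $\{u,v\}$, respectively, to a copy. The \emph{color degree} $d_{ij}(v)$ is the weight of $\{u:\chi(uv)=ij\}$.

\begin{lemma}\label{lem:basic}
The following hold up to additive $o(1)$ terms, uniformly in $u$, $v$ and $S$.
\begin{enumerate}
\item[(a)] $N\ge k^k/(k^k-k)$, and the copies inside a set $S$ have weight at most $N(\nu(S)/k)^k$.
\item[(b)] $N(v)=N$ for every vertex $v$.
\item[(c)] If $k=4$, then $N(uv)\le\frac32N$ for every pair $uv$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from the iterated blow-up and the convergence of $g_k(n)/n^k$.

For (b) we use Zykov symmetrization. A \emph{twin} of $u$ is a new vertex with the same colors as $u$ to all other vertices. Replacing $v$ by a twin of $u$ does not increase the number of copies, and $O(n^{k-2})$ copies contain both $u$ and $v$. Hence $N(u)\le N(v)+O(1/n)$. The average of $N(v)$ is $N$, so (b) follows.

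For (c), fix $\varepsilon>0$ and add twins of $u$ of total weight $\varepsilon$, and then the same amount of twins of $v$. The new coloring has total weight $4+2\varepsilon$, so
\[
N+2\varepsilon N+\varepsilon^2N(uv)\le N(1+\varepsilon/2)^4+o(1).
\]
Let $n\to\infty$ and then $\varepsilon\to0$.
\end{proof}

From now on we omit these $o(1)$ terms, since all numerical bounds below are derived with room to spare. In particular $N\ge1$ and $N(v)\ge1$.

Let $V_1,\dots,V_k$ be disjoint vertex sets, called \emph{parts}, and put $m_i=\nu(V_i)$. A pair $xy$ with $x\in V_i$, $y\in V_j$ and $i\ne j$ is \emph{right} if $\chi(xy)=ij$, and \emph{wrong} otherwise. Let $\Phi$ be the weight of the wrong pairs. Let $f(v)$ be the weight of the vertices that form a wrong pair with $v$, so $\theta\sum_vf(v)=2\Phi$.

\begin{lemma}\label{lem:wrong}
Let $Y$ consist of at least three vertices of a copy, all lying in $V_1\cup\dots\cup V_k$.
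\begin{enumerate}
\item[(a)] If $Y$ spans no wrong pair, then either $Y$ lies in one part, or each vertex of $Y$ lies in the part indexed by its role.
\item[(b)] Suppose that $x,y,x'\in Y$ are distinct, $x\in V_i$ and $y\in V_j$ form a wrong pair, and neither $xx'$ nor $yx'$ is wrong. Then either $x'\in V_i$ and $\chi(yx')=ij$, or $x'\in V_j$ and $\chi(xx')=ij$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (a), two vertices in one part and a third outside it would repeat a color. If the parts are distinct, then a vertex in $V_i$ is incident with two colors containing $i$, so its role is $i$. In (b), if $x'\in V_l$ with $l\notin\{i,j\}$, then the colors $il$ and $jl$ force $\chi(xy)=ij$, a contradiction.
\end{proof}

Suppose that the parts cover $V(G)$. A \emph{transversal} is a set with one vertex in each part. A copy is \emph{bad} if it contains a wrong pair. Let $K$ be the weight of the transversals that contain a wrong pair, and let $B$ be the weight of the bad copies. By Lemma~\ref{lem:wrong}(a), recoloring every wrong pair so that it becomes right changes $N$ by $K-B$. Since $G$ is extremal,
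\begin{equation}\label{eq:KB}
K\le B .
\end{equation}
In the next two sections we find a partition for which $\Phi>0$ would contradict~\eqref{eq:KB}. This proves the following statement.

\begin{proposition}\label{prop:blowup}
$G$ is a blow-up of $R_k$ whose parts satisfy $\prod_i m_i\ge1/2$.
\end{proposition}

\section{Cliques on at least five vertices}\label{sec:five}

In this section we prove Proposition~\ref{prop:blowup} for $k\ge5$. We begin with an inequality for products of degrees.

\begin{lemma}\label{lem:lagr}
Let $t\ge4$, and assign numbers $x_{ij}\ge0$ with sum $r$ to the pairs from $[t]$. Then
\[
\sum_{i}\prod_{j\ne i}x_{ij}\le\Big(\frac r{t-1}\Big)^{t-1}.
\]
\end{lemma}

\begin{proof}
No monomial contains two disjoint pairs. So if two disjoint pairs have positive values, we can move all of their value to one of them without decreasing the sum. We may thus assume that the support lies in a triangle or a star. In the first case the sum is zero. In the second case at most one monomial is non-zero, and the AM--GM inequality applies.
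\end{proof}

The copies in which $v$ has role $i$ contribute at most $P_i(v):=\prod_{j\ne i}d_{ij}(v)$ to $N(v)$. We place $v$ in a part $V_i$ for which $P_i(v)$ is largest. For $v\in V_i$ define
\[
a=\max_{j\ne i}d_{ij}(v),\qquad r=\sum_{jl:\ i\notin\{j,l\}}d_{jl}(v),\qquad
\eta=a\Big(\frac r{k-2}\Big)^{k-2}.
\]
Lemma~\ref{lem:lagr} with $t=k-1$ gives $\sum_{j\ne i}P_j(v)\le\eta$.

\begin{claim}\label{cl:dom}
Every vertex satisfies $k\eta<0.281$ and $\dfrac{k}{k-2}\,a\Big(\dfrac r{k-3}\Big)^{k-3}<0.592$.
\end{claim}

\begin{proof}
Put $A=a\big(\frac{k-a-r}{k-2}\big)^{k-2}\ge P_i(v)$. Since $N(v)\ge1$, we have $A+\eta\ge1$ and $A\ge1/k$. The AM--GM inequality for $2k-2$ factors with sum $k$ gives
\[
A\eta\le4\Big(\frac k{2k-2}\Big)^{2k-2}\le4\Big(\frac58\Big)^{2k-2}.
\]
Hence $\eta\le kA\eta<1/2$ and $\eta(1-\eta)<0.0932$. It follows that $\eta<0.105$ and $A>0.895$.

From $x\le e^{x-1}$ we get $A\le ae^{2-a-r}$. Therefore
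\[
r\le1-\ln A\qquad\text{and}\qquad
A^2ar^2\le e^4\,(a^3e^{-2a})(r^2e^{-2r})\le\frac{27}{8e}.
\]
With $A>0.895$ these give $r<1.111$ and $ar^2<1.551$. Then $\eta\le1.551\cdot1.111/27<0.064$, so $A>0.936$. A second application gives $r<1.067$ and $ar^2<1.42$. The two quantities in the claim are
\[
ar^2\cdot\frac{k\,r^{k-4}}{(k-2)^{k-2}}\qquad\text{and}\qquad ar^2\cdot\frac{k\,r^{k-5}}{(k-2)(k-3)^{k-3}} .
\]
Both fractions are largest at $k=5$, and the claim follows.
\end{proof}

\begin{claim}\label{cl:mass}
We have $\prod_jm_j>0.92$. For every $i$ we have $m_i<1.06$ and $\prod_{j\ne i}m_j>0.868$.
\end{claim}

\begin{proof}
Let $\eta^*$ be the largest value of $\eta$. Sum $N(v)$ over $V_i$ and note that each copy has only one vertex of role $i$. This gives $m_iN\le N+m_i\eta^*$, so $m_i-1\le m_i\eta^*$ and $m_i<1.06$. Moreover, $s:=\sum_i\max(m_i-1,0)\le k\eta^*<0.281$. Since also $\sum_i\max(1-m_i,0)=s$, we get $\prod_jm_j\ge(1+s)(1-s)>0.921$.
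\end{proof}

Call $(i,l)$ a \emph{conflict} of a copy $X$ if $X_i\in V_j$ for some $j\ne i$, $l\notin\{i,j\}$, and $X_l\notin V_j$. In this case $X_iX_l$ is wrong, because its color does not contain $j$.

\begin{claim}\label{cl:conflict}
Every bad copy has at least $k-2$ conflicts.
\end{claim}

\begin{proof}
A bad copy has a vertex $X_i\in V_j$ with $j\ne i$. Split $[k]\setminus\{j\}$ into the set $L\ni i$ of those $l$ with $X_l\in V_j$, and the remaining set $L'$. Every element of $L\times L'$ is a conflict, so we are done unless $L'=\emptyset$. A bad copy does not lie in one part, so in that case $X_j\in V_{j'}$ for some $j'\ne j$. Then $(j,l)$ is a conflict for every $l\notin\{j,j'\}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:blowup} for $k\ge5$]
Let $I(v)$ be defined like $N(v)$, but with each copy counted once for every conflict $(i,l)$ with $X_i=v$. By Claim~\ref{cl:conflict}, $(k-2)B\le\theta\sum_vI(v)$.

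Say $v\in V_1$. Only copies in which the role of $v$ is not $1$ are counted, so $I(v)\le(k-2)\eta$. For a second bound, first choose the other end of the conflict, with weight at most $f(v)$. The color of this edge leaves two possible roles for $v$. In either case the vertex of role $1$ has weight at most $a$. The remaining $k-3$ vertices are joined to $v$ in colors avoiding $1$, and the two cases use disjoint sets of such colors. Thus $I(v)\le f(v)\,a\,(r/(k-3))^{k-3}$. By Claim~\ref{cl:dom},
\[
kB\le\theta\sum_v\min\{0.281,\ 0.592f(v)\}.
\]

Next write $f(v)=\sum_{j\ne1}f_j$, where $f_j$ is the contribution of $V_j$. By Claim~\ref{cl:mass}, the $(k-1)$-sets that complete $v$ to a transversal with a wrong pair at $v$ have weight
\[
\prod_{j\ne1}m_j\cdot\Big(1-\prod_{j\ne1}\Big(1-\frac{f_j}{m_j}\Big)\Big)\ge0.868\big(1-e^{-f(v)/1.06}\big).
\]
Each transversal is counted at most $k$ times in this way, so
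\[
kK\ge\theta\sum_v0.868\big(1-e^{-f(v)/1.06}\big).
\]
The function $0.868(1-e^{-x/1.06})$ is increasing and concave, vanishes at $0$, and exceeds $0.31$ at $x=0.281/0.592$. So it is larger than $\min\{0.281,0.592x\}$ for every $x>0$. Now~\eqref{eq:KB} forces $f(v)=0$ for all $v$.
\end{proof}

\section{Rainbow $K_4$}\label{sec:four}

In this section $k=4$, so $N\ge64/63$. Claim~\ref{cl:dom} has no analogue here: if all six color degrees of $v$ equal $2/3$, then $\sum_iP_i(v)=32/27>64/63$ and no role dominates. We obtain the parts from a well-chosen copy instead.

Group the colors into the three \emph{classes} $\{12,34\}$, $\{13,24\}$ and $\{14,23\}$. The three edges at a vertex of a copy lie in three different classes. A \emph{triad} is a triangle with colors $ij$, $il$, $jl$ for some distinct $i,j,l$. The colors of a triad determine the roles of its vertices, and so also the role of any fourth vertex that completes it to a copy.

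For disjoint sets $V_1,\dots,V_4$, let $Z$ be the set of remaining vertices, and put
\[
z=\nu(Z),\qquad c=1-\frac z4,\qquad \sigma=\sum_i(m_i-c)^2,\qquad \delta=\max_im_i-c,\qquad
\Theta=\frac34z+\frac\sigma2+\Phi .
\]
Thus $c$ is the average of the $m_i$, and $\sum_{i<j}m_im_j=6c^2-\sigma/2$.

\begin{proposition}\label{prop:theta}
There are disjoint sets $V_1,\dots,V_4$ with $\Theta\le0.107$.
\end{proposition}

\subsection{Three double counting inequalities}

Given a copy $X$, let $V_i=V_i(X)$ be the set of vertices that complete $X\setminus\{X_i\}$ to a copy. We call them the \emph{clones} of $X_i$. Note that $X_i\in V_i$.

For $x\notin X$, let $\lambda_i$ be the symmetric difference of $\chi(xX_i)$ and $\{i\}$. It is either a singleton other than $\{i\}$ or a $3$-set containing $i$. In particular the four sets $\lambda_i$ are never all equal. The vertex $x$ forms a triad with $X_iX_j$ if and only if $\lambda_i=\lambda_j$. It lies in $V_j$ if and only if $\lambda_i=\{j\}$ for all $i\ne j$. This has three consequences.
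\begin{itemize}
\item The sets $V_i$ are disjoint, and a clone of $X_l$ forms a triad with exactly the three pairs of $X$ that avoid $X_l$.
\item Call $x\in Z$ \emph{reversed} if three of its sets $\lambda_i$ are the same $3$-set. A reversed vertex also forms a triad with exactly three pairs, and these make a triangle.
\item Any other vertex of $Z$ forms a triad with at most two pairs of $X$, and if there are two, they are disjoint.
\end{itemize}
Let $z'$ be the weight of the vertices of $Z$ that are not reversed. All of these quantities now depend on $X$, and $\E$ denotes the average over all copies $X$.

\begin{lemma}\label{lem:triads}
$\displaystyle\E\sum_i\frac1{m_i}\le\frac{21}5$.
\end{lemma}

\begin{proof}
The triad $X\setminus\{X_i\}$ lies in exactly $m_i/\theta$ copies. Hence $N\cdot\E\sum_i1/m_i$ is at most the weight of all triads. A triad is rainbow when each edge is colored by its class. By Theorem~\ref{thm:ES} this weight is at most $64/15$. Divide by $N\ge64/63$.
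\end{proof}

For a pair $e=uv$, let $t_e$ be the weight of the vertices that form a triad with $e$. Let $S_e$ be the weight of the triples that form a copy both with $u$ and with $v$, and put $w_e=\max(1-S_e/N,0)$. If $e=X_iX_j$ is a pair of a copy $X$ and $\{i,j,l,l'\}=[4]$, define
\[
Q_e=Q_e(X)=\frac1{t_e}\Big(\frac1{m_l}+\frac1{m_{l'}}\Big).
\]

\begin{lemma}\label{lem:pairs}
$\displaystyle\E\Big[\sum_{e\subset X}w_eQ_e-\frac z2\Big]\le\frac{189}{32}$.
\end{lemma}

\begin{proof}
Fix $e$. As in the previous proof, each triad through $e$ contributes at most $\theta$ to the sum $\theta^2\sum_{X\supset e}(1/m_l+1/m_{l'})$. So $\theta^2\sum_{X\supset e}Q_e(X)\le1$, and
\[
N\cdot\E\sum_{e\subset X}w_eQ_e\le\theta^2\sum_ew_e .
\]
By Lemma~\ref{lem:basic}(b) we have $S_{uv}\le N(u)=N$, so $w_e=1-S_e/N$. Counting a copy together with a clone of one of its vertices gives $2\theta^2\sum_eS_e=N\cdot\E(4-z)$. All pairs together have weight $8$, so $\theta^2\sum_ew_e=6+\E z/2$. Divide by $N\ge64/63$.
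\end{proof}

\begin{lemma}\label{lem:swap}
$\E\,\Phi\le\frac23\,\E[z'(c+\delta)]$.
\end{lemma}

\begin{proof}
Let $x\in V_i(X)$ and $y\in V_j(X)$ form a wrong pair. Give the ordered pair $(x,y)$ the \emph{share} $1/3$ if $\chi(xy)$ contains $i$, the share $2/3$ if it contains $j$, and the share $1/2$ otherwise. The shares of $(x,y)$ and $(y,x)$ add up to $1$.

Let $X'$ be obtained from $X$ by replacing $X_i$ with $x$. With respect to $X'$, the vertex $y$ has $\lambda_l=\lambda_{l'}=\{j\}$ and $\lambda_i\ne\{j\}$, where $\{i,j,l,l'\}=[4]$. So $y$ is neither a clone nor reversed. We charge the share of $(x,y)$ to $(X',y)$.

Now fix $(X',y)$. The pair $\{l,l'\}$ determines $j$ and $i$. The copy $X$ is then determined by $X_i\in V_i(X')$, which has weight at most $c+\delta$, computed for $X'$. There are at most two choices of $\{l,l'\}$. If there are two, then all four sets $\lambda$ are singletons. In that case $\chi(X'_iy)$ contains $i$ for every $i$, so both shares are $1/3$. In every case the total charge to $(X',y)$ is at most $\frac23(c+\delta)$.
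\end{proof}

\subsection{A copy with many clones}

For a copy $X$ define
\[
\Psi=\sum_{e\subset X}w_eQ_e+\sum_i\frac1{m_i}-\frac z2-\frac23z'(c+\delta)-10 .
\]
Lemmas~\ref{lem:triads}, \ref{lem:pairs} and~\ref{lem:swap} give $\E[\Psi+\Phi]\le0.10625$. So some copy has $\Psi+\Phi<0.107$, and Proposition~\ref{prop:theta} follows from the next lemma.

\begin{lemma}\label{lem:point}
Every copy satisfies $\Psi\ge\min\{\frac34z+\frac\sigma2,\ 0.107\}$.
\end{lemma}

\begin{proof}
We estimate $\sum1/Q_e$ and $\sum\sqrt{w_e}$, and combine them by the Cauchy--Schwarz inequality.

For $e=X_iX_j$ we have $t_e=m_l+m_{l'}+z_e$, where $z_e$ is the weight of the vertices of $Z$ that form a triad with $e$. Hence $1/Q_e\le m_lm_{l'}+z_e(m_l+m_{l'})/4$. Sum $(m_l+m_{l'})/4$ over the pairs with which a given $x\in Z$ forms a triad. The result is at most $c+(c+\delta)/2$ if $x$ is reversed, and at most $c$ otherwise. Since $6c^2+\frac32zc=6c$, we obtain
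\begin{equation}\label{eq:H}
H:=\sum_{e\subset X}\frac1{Q_e}\le6c-\frac\sigma2-\frac{z'c}2+\frac{(z-z')\delta}2 .
\end{equation}

Each vertex of a triple counted by $S_e$ sees $X_i$ and $X_j$ in the same color. A clone with this property lies in $V_i\cup V_j$, and the common color is $ij$. Let $a_e$ be the weight of such clones. A clone has only one color to the vertex that it replaces, so $\sum_ea_e\le4c$. The triple uses one color from each class, and only vertices of $Z$ can supply the two classes that do not contain $ij$. Therefore
\[
S_e\le\mu(a_e),\qquad\text{where}\quad\mu(a)=\max_{0\le y\le z}\,(a+z-y)\frac{y^2}4 .
\]
The function $\mu$ is convex and $\mu(0)=z^3/27$. Suppose that $z<2.8$. Put $s=z^2/4$ if $z\le2$, and $s=1/(3-z)$ if $z\ge2$. For $z>0$ we have $\mu(1/s)=1$, the maximum being attained at $y=\min(z,2)$. By convexity, $1-\mu(a)\ge(1-z^3/27)(1-sa)$ whenever $sa\le1$, and this is trivial for $z=0$. As $N\ge1$, it follows that $\sqrt{w_e}\ge\sqrt{1-z^3/27}\,(1-sa_e)$ for every $e$. Summing,
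\begin{equation}\label{eq:W}
\sum_{e\subset X}\sqrt{w_e}\ge6c\sqrt{\varphi(z)},\qquad\text{where}\quad
\varphi(z)=\Big(1-\frac{z^3}{27}\Big)q(z)^2,\quad q(z)=\frac4{4-z}-\frac{2s}3>0 .
\end{equation}
For $z\ge2.8$ put $\varphi(z)=0$.

Let $\kappa$ be any number with $0\le\kappa\le\min\{\varphi(z),4/3\}$. By the Cauchy--Schwarz inequality and~\eqref{eq:W},
\[
\sum_{e\subset X}w_eQ_e\ge\frac{36\kappa c^2}H\ge\kappa(12c-H).
\]
We also have
\[
\sum_i\frac1{m_i}\ge\frac1{c+\delta}+\frac9{3c-\delta}=\frac4c+\frac{4\delta^2}{c(c+\delta)(3c-\delta)}\ge\frac4c+\frac{\delta^2}{c^3}.
\]
Substitute these bounds and~\eqref{eq:H} into $\Psi$. The terms involving $\delta$ add up to at least $\delta^2/c^3-\frac23z\delta\ge-z^2c^3/9$. Thus
\begin{equation}\label{eq:h}
\Psi\ge\frac{\kappa\sigma}2+h,\qquad
h=6\kappa c+\frac4c-\frac z2-10-\Big(\frac23-\frac\kappa2\Big)zc-\frac{z^2c^3}9 .
\end{equation}
It remains to choose $\kappa$.

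First let $z\le3/4$. Then $q(z)\ge1+\frac z4-\frac{5z^2}{48}\ge1+\frac{11z}{64}$, and so
\[
\varphi(z)\ge1+\frac z3+\frac z{96}+\frac{121z^2}{4096}-0.048z^3\ge1+\frac z3 .
\]
Take $\kappa=1+z/3$. Using $4/c\ge4+z+z^2/4$ and $c\le1$, we get $h\ge\frac56z-\frac7{36}z^2$. This is at least $\frac34z$ for $z\le3/7$, and more than $0.3$ for $3/7\le z\le3/4$. Since $\kappa\ge1$, the lemma holds in this range.

Now let $z\ge3/4$. We have $z/2=2-2c$, $zc\le1$ and $z^2c^3/9<0.062$, so
\[
h\ge h_0:=(6\kappa+2)c+\frac4c+\frac\kappa2-12.73 .
\]
On $(0,2)$ we have $q'>0$, because $z(4-z)^2<12$. On $(2,2.8)$ the sign of $q'$ is that of $\sqrt6(3-z)-(4-z)$, which is decreasing. So on any interval $[u,u']\subset[0,2.8)$,
\[
\varphi\ge\big(1-u'^3/27\big)\min\{q(u),q(u')\}^2 .
\]
Table~\ref{tab:kappa} splits the range of $z$ into intervals and takes $\kappa$ to be this bound, rounded down. For $z\le1.8$ we have $\kappa\ge1.23$, and the AM--GM inequality gives $h_0\ge2\sqrt{4\cdot9.38}+0.615-12.73>0.13$. For $z\ge1.8$ and fixed $\kappa$, the function $h_0$ increases with $z$, since $6\kappa+2<4/c^2$. So it suffices to evaluate $h_0$ at the left end of each interval. In all cases $h_0>0.107$.
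\end{proof}

\begin{table}[ht]
\centering
\begin{tabular}{c|cccccc}
$u$ & $0.75$ & $1$ & $1.2$ & $1.4$ & $1.6$ & $1.7$\\ \hline
$\kappa$ & $1.24$ & $1.27$ & $1.26$ & $1.24$ & $1.25$ & $1.23$
\end{tabular}

\medskip
\begin{tabular}{c|ccccccccc}
$u$ & $1.8$ & $1.9$ & $2$ & $2.15$ & $2.3$ & $2.45$ & $2.55$ & $2.62$ & $2.69$\\ \hline
$\kappa$ & $1.21$ & $1.19$ & $1.12$ & $1.04$ & $0.85$ & $0.62$ & $0.43$ & $0.22$ & $0$\\
$h_0\ge$ & $0.24$ & $0.28$ & $0.19$ & $0.24$ & $0.12$ & $0.11$ & $0.17$ & $0.11$ & $0.13$
\end{tabular}
\caption{The choice of $\kappa$. Each interval runs from $u$ to the next entry, and the last one is $[2.69,4)$.}\label{tab:kappa}
\end{table}

\subsection{Removing the wrong pairs}

Choose disjoint sets $V_1,\dots,V_4$ that minimize $\Theta$. They need not be the clone sets of a copy. By Proposition~\ref{prop:theta} we have $\Theta\le0.107$, so $|m_i-c|\le\sqrt{3\sigma/4}<0.41$ for every $i$. Put $M=\max_im_i<1.41$.

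For any vertex $v$, let $b_{ij}(v)$ be the weight of $\{x\in V_j:\chi(vx)=ij\}$, and put $b_i(v)=\sum_{j\ne i}b_{ij}(v)$. Note that $\sum_ib_i(v)\le4$. If the right pairs have weight $W$, then
\[
\Theta=6-W-\tfrac94z+\tfrac38z^2 .
\]
Moving a single vertex cannot decrease $\Theta$. Hence
\begin{equation}\label{eq:local}
\max_ib_i(v)\le\tfrac94\quad\text{for }v\in Z,\qquad\qquad
b_i(v)=\max_jb_j(v)\quad\text{for }v\in V_i .
\end{equation}

The \emph{link} of $v$ in a copy consists of the other three vertices. If the vertices of a set $U$ are joined to $v$ with weights $D_1,D_2,D_3$ in the three classes, then the links of $v$ inside $U$ have weight at most $D_1D_2D_3$. Taking $U=V(G)$ gives $64/63\le D_1(4-D_1)^2/4$, and likewise for $D_2$ and $D_3$. So every color degree is less than $2.8$.

We also use the following consequence of Lemma~\ref{lem:wrong}(b). Fix a triad $vxy$ in which $xy$ is wrong. The fourth vertex $x'$ of a copy has two prescribed distinct colors to $x$ and $y$. So if $x'\notin Z$ and neither $xx'$ nor $yx'$ is wrong, then $x'$ lies in one prescribed part. Therefore
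\begin{equation}\label{eq:one}
\text{the links of $v$ that avoid $Z$ and have exactly one wrong pair have weight at most $M\Phi$.}
\end{equation}

\begin{claim}\label{cl:Z}
$Z=\emptyset$, and $b_i(v)>2.3$ for all $i$ and all $v\in V_i$.
\end{claim}

\begin{proof}
Fix any vertex $v$ and sort its links. Those meeting $Z$ have weight at most $\frac32zN$, by Lemma~\ref{lem:basic}(c).

Consider next the links that avoid $Z$ and contain a wrong pair $xy$. Given $xy$, the third vertex has weight less than $2.8$. Links with two or more wrong pairs are counted at least twice in this way. Together with~\eqref{eq:one}, this bounds the weight of all these links by $\Phi(2.8+M)/2\le2.11\Phi$.

The remaining links are described by Lemma~\ref{lem:wrong}(a). Those inside one part have weight at most $\sum_jm_j^3/27\le(4+3.41\sigma)/27$. The others have weight at most $\sum_i\prod_{j\ne i}b_{ij}(v)$. Since $N(v)=N\ge64/63$, the AM--GM inequality gives
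\[
\sum_i\Big(\frac{b_i(v)}3\Big)^3\ge\frac{64}{63}\Big(1-\frac32z\Big)-2.11\Phi-\frac{4+3.41\sigma}{27}
\ge\frac{64}{63}-\frac4{27}-2.11\,\Theta>0.64 .
\]
If every $b_i(v)$ were at most $2.3$, then by convexity the left side would be at most $(2.3^3+1.7^3)/27<0.633$. The claim now follows from~\eqref{eq:local}.
\end{proof}

\begin{claim}\label{cl:bal}
$0.9\le m_i\le1.19$ for every $i$.
\end{claim}

\begin{proof}
By Lemma~\ref{lem:wrong}(b), a copy containing a wrong pair $xy$ has at most one other vertex that is wrong with neither $x$ nor $y$. So every bad copy has at least two wrong pairs. By Lemma~\ref{lem:basic}(c), a random copy $X$ is bad with probability at most $\frac34\Phi<0.0803$. By Lemma~\ref{lem:basic}(a), it lies inside $V_i$ with probability at most $m_i^4/256$, and $\sum_im_i^4\le4+8\sigma$. Every other copy is a transversal.

Lemma~\ref{lem:basic}(b) gives $\E|X\cap V_i|=m_i$. Hence
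\[
m_i\ge1-\frac34\Phi-\frac{4+8\sigma}{256}\ge1-\frac34\Theta-\frac1{64}>0.9,
\qquad m_i\le1+2\cdot0.0803+\frac{3m_i^4}{256}.
\]
Starting from $m_i<1.41$, the last inequality gives $m_i<1.21$ and then $m_i<1.19$.
\end{proof}

\begin{claim}\label{cl:f}
$f(v)\le0.4$ for every vertex $v$.
\end{claim}

\begin{proof}
For $x\in V_i$ we have $f(x)=4-m_i-b_i(x)<0.8$, by the last two claims. Fix $v$, say $v\in V_1$, and write $f=f(v)=f_2+f_3+f_4$, where $f_j$ is the contribution of $V_j$. We count the links of $v$ again.

A link with at least two wrong pairs has a vertex $x$ that lies in two of them. Given $x$, these two pairs have their colors in the two classes that do not contain $\chi(vx)$. So they can be chosen with weight at most $f(x)^2/4$. By~\eqref{eq:one}, the links containing a wrong pair have weight at most
\[
M\Phi+\theta\sum_x\frac{f(x)^2}4\le(1.19+0.4)\Phi<0.1702 .
\]

Now consider the links with no wrong pair. Those meeting three parts have weight at most $(b_1(v)/3)^3$ when $v$ has role $1$. For the other roles, their total weight is at most $\sum_{i\ne1}b_{i1}(v)\,f^2/4\le m_1f^2/4$. The links inside $V_1$ have weight at most $m_1^3/27$. The links inside $V_j$ with $j\ne1$ have weight at most $m_jf_j^2/4$, since every edge from $v$ to $V_j$ in the two classes not containing $1j$ is wrong. Altogether,
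\[
0.845<\frac{64}{63}-0.1702\le\frac{(4-m_1-f)^3+m_1^3}{27}+\frac{(m_1+1.19)f^2}4 .
\]
The right side is convex in $m_1$ and convex in $f$. At the corners $(m_1,f)=(0.9,0.4)$, $(0.9,0.8)$, $(1.19,0.4)$ and $(1.19,0.8)$ it is less than $0.84$, $0.82$, $0.68$ and $0.75$, respectively. So $f\notin[0.4,0.8]$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:blowup} for $k=4$]
Put
\[
\Lambda=\frac M3\,\theta\sum_vf(v)^2+\frac{\Phi^2}2\le\Big(\frac{1.19\cdot0.8}3+\frac{0.107}2\Big)\Phi\le0.371\,\Phi .
\]
Each wrong pair is completed to a transversal by pairs of weight at least $0.9^2$. Two wrong pairs in a transversal are either disjoint, or share a vertex $v$ and lead to two different parts. The first type has total weight at most $\Phi^2/2$. The second has weight at most $Mf(v)^2/3$ for each $v$. By inclusion--exclusion, $K\ge0.81\Phi-\Lambda$.

The bad copies with two disjoint wrong pairs have weight at most $\Phi^2/2$. In any other bad copy the wrong pairs form a triangle or a star with at least two edges. A triangle is impossible: its vertices lie in three different parts, while by Lemma~\ref{lem:wrong}(b) the fourth vertex shares a part with an end of each of its edges. For a star with center $v$, choose two wrong pairs at $v$ with colors in different classes. This has weight at most $f(v)^2/3$. The link of $v$ has no wrong pair, so Lemma~\ref{lem:wrong}(a) determines the part of the last vertex. Hence $B\le\Lambda$.

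We conclude that $K-B\ge(0.81-0.742)\Phi$, and~\eqref{eq:KB} gives $\Phi=0$. Finally, $\prod_im_i\ge0.9^4>1/2$.
\end{proof}

\section{The recursion}\label{sec:rec}

In this section we write $g=g_k$.

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:exact}]
By Proposition~\ref{prop:blowup}, $G$ is a blow-up of $R_k$. Let $n_1,\dots,n_k$ be the sizes of its parts. By Lemma~\ref{lem:wrong}(a) and extremality,
\[
g(n)=\prod_in_i+\sum_ig(n_i).
\]
With $\rho=\lim\theta^kg(n)$, this gives
\[
\rho\Big(k^k-\sum_im_i^k\Big)=k^k\prod_im_i+o(1).
\]
Expand $k^k=(\sum_im_i)^k$. The expression in parentheses is a sum of $k^k-k$ monomials whose geometric mean is $\prod_im_i$. So it is at least $(k^k-k)\prod_im_i$, with equality only if all the $m_i$ are equal. As $\prod_im_i\ge1/2$, we get $\rho\le k^k/(k^k-k)$. Together with Lemma~\ref{lem:basic}(a), this proves Theorem~\ref{thm:main}. It also shows that $m_i=1+o(1)$ for every $i$.

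Suppose that $n_1\ge n_2+2$. Write $p(t)=g(t)/\binom tk$, which is non-increasing. Deleting a vertex in the fewest copies, or adding a twin of a vertex in the most copies, shows that
\[
g(t)-g(t-1)\le p(t)\binom{t-1}{k-1}\le g(t+1)-g(t).
\]
Replace $(n_1,n_2)$ by $(n_1-1,n_2+1)$. Since $p(n_1)<1/4$ for large $n$, the sum $\sum_ig(n_i)$ decreases by at most
\[
p(n_1)\bigg(\binom{n_1-1}{k-1}-\binom{n_2-1}{k-1}\bigg)\le\frac14(n_1-n_2)\,n_1^{k-2}.
\]
The product increases by $(n_1-n_2-1)\prod_{i\ge3}n_i\ge(\frac12-o(1))(n_1-n_2)n_1^{k-2}$. This contradicts the extremality of $G$, so $G$ is balanced.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:all}]
The case $n=1$ is trivial. Let $F$ be a coloring on $n\ge2$ vertices with $T$ copies. Put $F_1=F$, and obtain $F_t$ from $F$ by replacing each vertex with a \emph{block} isomorphic to $F_{t-1}$. Then $F_t$ has $n^t$ vertices and at least $T(n^{tk}-n^t)/(n^k-n)$ copies. Letting $t\to\infty$, Theorem~\ref{thm:main} gives $T\le(n^k-n)/(k^k-k)$.

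If equality holds, then every $F_t$ attains the same bound and is extremal. By Theorem~\ref{thm:exact}, $F_t$ is a balanced blow-up of $R_k$ for large $t$. Every vertex outside a block sees the block in a single color. So a block that meets two parts contains all the other parts, and then those two as well, which is impossible. Hence each block lies in one part, and $F$ is a blow-up of $R_k$ with equal parts. Each part must again attain equality, and we finish by induction on $n$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{BHLPVY}
J.~Balogh, P.~Hu, B.~Lidick\'y, F.~Pfender, J.~Volec, and M.~Young.
Rainbow triangles in three-colored graphs.
\emph{J. Combin. Theory Ser. B}, 126:83--113, 2017.

\bibitem{BLMPV}
J.~Balogh, B.~Lidick\'y, D.~Mubayi, F.~Pfender, and J.~Volec.
Semi-inducibility of some small graphs, 2026. arXiv:2601.03433.

\bibitem{CMM}
E.~Cairncross, C.~Mizgerd, and D.~Mubayi.
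Inducibility of rainbow graphs, 2024. arXiv:2405.03112.

\bibitem{EH}
P.~Erd\H{o}s and A.~Hajnal.
On Ramsey like theorems. Problems and results.
In \emph{Combinatorics (Proc. Conf. Combinatorial Math., Oxford, 1972)}, pages 123--140, 1972.

\bibitem{KNV}
D.~Kr\'al', S.~Norin, and J.~Volec.
A bound on the inducibility of cycles.
\emph{J. Combin. Theory Ser. A}, 161:359--363, 2019.

\bibitem{MR}
D.~Mubayi and A.~Razborov.
Polynomial to exponential transition in Ramsey theory.
\emph{Proc. London Math. Soc.}, 122:69--92, 2021.

\bibitem{PG}
N.~Pippenger and M.~C. Golumbic.
The inducibility of graphs.
\emph{J. Combin. Theory Ser. B}, 19:189--203, 1975.

\end{thebibliography}

\end{document}
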